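\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\title{Well-posedness of the Cahn-Hilliard-de Gennes equation\\
with constant and with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Cahn-Hilliard equation with logarithmic potential and with the singular gradient coefficient of de Gennes. For constant mobility, we prove existence and unconditional uniqueness of weak solutions on every bounded Lipschitz domain, also for data of infinite energy. In three dimensions, a solution of finite energy stays at distance at least $\exp(-c(1+t^{-1/4}))$ from the pure phases, and the exponent $1/4$ is optimal. We then treat the full polymer model, whose mobility $1-u^2$ is degenerate. On every smooth bounded domain of dimension at most three, and for every datum with values in $[-1,1]$, we prove that it has exactly one weak solution, which depends continuously on the datum. Convexity of the domain is never assumed.
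\end{abstract}

\noindent{\bf Key words:}~~Cahn-Hilliard equation, singular diffusion, degenerate mobility, uniqueness, separation property.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35K65, 35K67, 35A02, 82D60.

\section{Introduction}

We study the system
\begin{align}
 &u_t-\dive(b(u)\nabla w)=0,\label{CH1}\\
 &w=-a(u)\Delta u-\frac{a'(u)}2|\nabla u|^2+f(u)-\lambda u+\eps u_t\label{CH2}
\end{align}
in $Q:=(0,T)\times\Omega$, where $\Omega\subset\RR^d$ is a bounded domain with boundary $\Gamma$, under the conditions
\begin{equation}\label{ibc}
 u|_{t=0}=u_0,\qquad \dn u=b(u)\dn w=0\quad\text{on }\Gamma .
\end{equation}
The constants $\lambda,\eps$ are nonnegative, and
\[
 F(r)=(1-r)\log(1-r)+(1+r)\log(1+r),\qquad f=F',\qquad a(r)=f'(r)=\frac2{1-r^2}.
\]
By Problem~(D) we mean \eqref{CH1}-\eqref{ibc} with $b(u)=1-u^2$ and $\eps=0$. This is the model of de Gennes \cite{dG} for the demixing of a symmetric polymer blend: $u$ is the difference of the volume fractions, $u=\pm1$ are the pure phases, and $w$ is the chemical potential. By Problem~(P) we mean the simplified model with $b\equiv1$ and $\eps\ge0$.

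Problem~(P) was analysed by Schimperna and Paw\l ow \cite{SP} on smooth {\sl convex} domains of $\RR^3$. For data of finite energy, they constructed a weak solution which, for $t>0$, is classical and separated from $\pm1$. They proved uniqueness among the solutions with this property, and left open the uniqueness of general weak solutions \cite[Remark~5.1]{SP}. Their separation estimate has no explicit rate. For bounded coefficients $a$ and nondegenerate mobilities, see \cite{CGGS}.

Problem~(D) is named in \cite{SP} as the unsolved problem which motivated that work. Weak solutions were later obtained on convex domains by Zinsl \cite{Zi}, without the potential terms, and by Canc\`es and Matthes \cite{CM}, for a nonlocal variant. The closest result to ours is due to Conti, Giorgini and Ricchi \cite{CGR}. They proved existence for~(D) on smooth domains of $\RR^3$, for data of finite energy, and they list uniqueness in the presence of a degenerate mobility as an open problem.

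We prove that both problems are well posed. For~(P), we remove from the theorem of \cite{SP} the convexity and smoothness of $\Omega$, the finiteness of the energy, and the restriction on the uniqueness class. We also find the optimal exponent in the rate of separation. For~(D), we prove uniqueness and continuous dependence in dimension $d\le3$, together with existence for arbitrary data. We do not prove separation for~(D).

As in \cite{SP}, we use the variables $v=f(u)$ and $z=\arcsin u$. In terms of $v$, the spatial part of \eqref{CH2} is $-\Delta v+v+\frac u2|\nabla v|^2-\lambda u$. The quadratic term has the sign of $v$, and such terms are known to be regularizing \cite{BG}. Stampacchia's truncation method \cite{St} then bounds $v$ by the square root of a Lebesgue norm of the chemical potential. This replaces the entropy estimates for which convexity was needed in \cite{SP}.

In terms of $z$, the principal part of~(D) is
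\begin{equation}\label{zeq}
 \tfrac12z_t+\Delta^2z+\tan z\,(\Delta z)^2+|\nabla z|^2\Delta z=0 .
\end{equation}
Near a pure phase, this resembles the Derrida-Lebowitz-Speer-Spohn equation for the square root of a density. The operator of that equation is monotone in $L^2$, a fact which goes back to J\"ungel and Pinnau \cite{JP} and underlies the uniqueness theorems of Fischer \cite{Fi} and of Matthes, Savar\'e and Schlichting \cite{MSS}. However, the last term of \eqref{zeq} scales like $\Delta^2z$, so it is not of lower order. Our main observation is that the whole operator is monotone, up to a linear term, in a new variable $\int_0^z\sqrt g$, where $g$ is a small perturbation of $3+10\cos z-\cos^2z$. We verify this by systematic integration by parts, in the spirit of \cite{DGG,JM}.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:ell} and~\ref{sec:P} treat Problem~(P). Section~\ref{sec:apriori} contains the estimates for Problem~(D), and Section~\ref{sec:D} its well-posedness.

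\section{Notation and main results}\label{sec:main}

Let $H:=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V:=H^1(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\phi_\Omega$ for the mean of $\phi$. The Neumann operator $A:V\to V'$, given by $\langle A\phi,\psi\rangle=(\nabla\phi,\nabla\psi)$, is invertible on elements of zero mean. For smooth $\Omega$, we put $W:=\{\phi\in H^2(\Omega):\dn\phi=0\}$. Whenever $|u|\le1$, we set
\[
 z:=\arcsin u,\qquad \rho:=\cos z=\sqrt{1-u^2},\qquad v:=f(u),
\]
\[
 \Phi(u):=\io\big(|\nabla z|^2+F(u)\big),\qquad \cE(u):=\Phi(u)-\frac\lambda2\|u\|^2,
\]
with $\Phi(u)=+\infty$ if $z\notin V$. We call $u$ {\sl separated} if $\|u\|_\infty<1$. Finally,
\[
 \cK_m:=\{u\in H:\ |u|\le1,\ u_\Omega=m\}.
\]
The positive constants $c$ and $\kappa$ may change from line to line. They depend only on $\Omega$ and $\lambda$ and, in the case of Problem~(P), on $m$ and on an upper bound for $\eps$.

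Given $\mu\in H$, we say that $u$ {\sl solves} $(S_\mu)$ if $|u|<1$ a.e., $v\in V$, and
\begin{equation}\label{S}
 \io\nabla v\cdot\nabla\phi+\io\Big(v+\frac u2|\nabla v|^2\Big)\phi=\io\mu\phi
 \qquad\forall\,\phi\in V\cap L^\infty(\Omega).
\end{equation}

\begin{defi}\label{defP}
A weak solution to Problem~(P) is a couple $(u,w)$ with $u\in C([0,T];V')$, $\eps u\in C([0,T];H)$ and $u(0)=u_0$, such that
\[
 u\in H^1(\tau,T;V'),\qquad \eps u\in H^1(\tau,T;H),\qquad w\in L^2(\tau,T;V)\qquad\forall\,\tau>0,
\]
and, for a.e.~$t$, $u_t+Aw=0$ and $u$ solves $(S_\mu)$ with $\mu=w+\lambda u-\eps u_t$.
\end{defi}

By Green's formula, this class contains all the weak solutions of \cite[Definition~2.3]{SP}.

\begin{teor}\label{teoP}
Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain, $m\in(-1,1)$ and $u_0\in\cK_m$. For every $T>0$, Problem~{\rm(P)} has exactly one weak solution. If $d\le3$, or if $d\le5$ and $\eps=0$, then for all $t>0$
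\begin{equation}\label{rate}
 \log\frac1{1-\|u(t)\|_\infty}\le\|f(u(t))\|_\infty
 \le c+c\min\bigg\{\Big(\frac{1+\Phi(u_0)}t\Big)^{1/4},\ \frac1{t^{1/2}}\bigg\}.
\end{equation}
If $d\le3$ and $\Omega$ is smooth, the solution is classical on each interval $(\tau,T)$, $\tau>0$, in the sense of\/ {\rm\cite{SP}}. Namely, the equations hold a.e., and on that interval
\begin{gather*}
 u\in W^{1,\infty}(V')\cap H^1(V)\cap L^\infty(W),\qquad \eps u\in W^{1,\infty}(H),\\
 w\in L^\infty(V)\cap L^2(H^3(\Omega)),\qquad \eps w\in L^\infty(W).
\end{gather*}
\end{teor}

\begin{teor}\label{teoopt}
Let $d\ge2$, $\eps=0$ and $\Omega=D\times(0,1)^{d-2}$, where $D$ is the unit disc. For small $\ell>0$ there are data $u_{0,\ell}\in\cK_0$, with $\Phi(u_{0,\ell})\le c$, whose solutions satisfy
\[
 \sup_{0<t\le\ell^4}t^{1/4}\|f(u_\ell(t))\|_\infty\ge\kappa|\log\ell|^{-5/2}.
\]
Hence, for data of bounded energy, the power $t^{-1/4}$ in \eqref{rate} cannot be improved.
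\end{teor}

To formulate Problem~(D), let $\Omega$ be smooth and $d\le3$. For $z,\psi\in W$, with $|z|\le\pi/2$ and $u=\sin z$, set
\begin{equation}\label{defA}
 \cA(u,\psi):=2\io\Delta z\,\big(\rho\Delta\psi+2\nabla\rho\cdot\nabla\psi\big)
 +\io(2-\lambda\rho^2)\nabla u\cdot\nabla\psi .
\end{equation}
Equation \eqref{CH2} reads $w=-2\Delta z/\rho+f(u)-\lambda u$. If $u$ is separated and $w\in V$, an integration by parts gives $\cA(u,\psi)=\io(1-u^2)\nabla w\cdot\nabla\psi$.

\begin{defi}\label{defD}
A weak solution to Problem~(D) is a function $u\in W^{1,4/3}(0,T;W')$ such that $|u|\le1$, $z\in L^2(0,T;W)$, $u(0)=u_0$, and
\[
 \langle u_t,\psi\rangle+\cA(u,\psi)=0\qquad\forall\,\psi\in W,\quad\text{a.e.~in }(0,T).
\]
\end{defi}

\begin{teor}\label{teoD}
Let $\Omega\subset\RR^d$, $d\le3$, be a smooth bounded domain, and let $u_0:\Omega\to[-1,1]$ be measurable. For every $T>0$, Problem~{\rm(D)} has exactly one weak solution. It belongs to $C([0,T];H)$ and satisfies
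\begin{equation}\label{ent}
 \iint_{\{\rho>0\}}\Big(\frac{|D^2z|^2}\rho+\frac{|\nabla z|^4}{\rho^3}\Big)\le c(1+T).
\end{equation}
Any two weak solutions obey
\begin{equation}\label{stab}
 \|\arcsin u_1(t)-\arcsin u_2(t)\|\le ce^{ct}\|\arcsin u_1(0)-\arcsin u_2(0)\|.
\end{equation}
\end{teor}

\begin{osse}
No energy or entropy inequality is required in Definition~\ref{defD}. After a rescaling which normalizes the coefficient of $F$, the solutions constructed in \cite[Theorem~1.1]{CGR} satisfy this definition; the condition $\dn z=0$ is inherited from their approximations. They are therefore unique. Our proofs do not use \cite{CGR}.
\end{osse}

\section{Elliptic estimates}\label{sec:ell}

In this section and in the next one, $\Omega$ is Lipschitz and $m\in(-1,1)$.

The gradient part of $\Phi$ is $\io j(u,\nabla u)$, where $j(r,p)=|p|^2/(1-r^2)$ and $j(\pm1,0)=0$. Its convexity is known \cite{DNS,SP}. More precisely,
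\[
 j(r,p)-\frac{|p|^2}4=|p|^2\Big(\frac{16}{3+r^2}-4\Big)^{-1}
\]
is convex, because the function in parentheses is positive and concave on $(-1,1)$. At $(r,p)=(u,\nabla u)$ we have $\partial_pj=\nabla v$ and $\partial_rj=\frac u2|\nabla v|^2$.

\begin{lemm}\label{lemsub}
Let $\mu\in H$ and $u\in\cK_m$. If $u$ solves $(S_\mu)$, then
\begin{equation}\label{sub}
 \Phi(\tilde u)\ge\Phi(u)+(\mu,\tilde u-u)+\tfrac14\|\nabla(\tilde u-u)\|^2
 \qquad\text{whenever }\Phi(\tilde u)<\infty .
\end{equation}
Conversely, if $u$ minimizes $\Phi-(\mu,\cdot)$ over $\cK_m$, then it solves $(S_{\mu+k})$ for some $k\in\RR$.
\end{lemm}

\begin{proof}
To get \eqref{sub}, integrate the tangent inequalities for $j-|p|^2/4$ and for $F$, and use \eqref{S} with $\phi=\tilde u-u\in V\cap L^\infty(\Omega)$.

For the converse, the infimum of $\Phi-(\mu,\cdot)$ over $\cK_{m'}$ is a finite convex function of $m'\in[-1,1]$, so it has a subgradient at $m$. After adding a constant to $\mu$, we may thus assume that $u$ is a minimizer with no constraint on the mean. In particular,
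\[
 \frac{\Phi(u)-\Phi(su)}{1-s}\le(\mu,u),\qquad 0<s<1 .
\]
The integrand on the left is nonnegative. As $s\nearrow1$, it tends to $\frac12a(u)^2|\nabla u|^2+uf(u)$ where $|u|<1$, and to $+\infty$ where $|u|=1$. By Fatou's lemma, $|u|<1$ a.e., $v\in L^1(\Omega)$ and $a(u)\nabla u\in H^d$. Truncating $v$, we deduce that $v\in V$.

Let $\chi\in C^\infty_c(\RR)$ equal $1$ near $0$. For $\phi\in V\cap L^\infty(\Omega)$, the function $\phi\chi(v/n)$ is an admissible two-sided variation of $u$, so \eqref{S} holds with this test function. Since $\nabla v\in H^d$, we can let $n\to\infty$.
\end{proof}

\begin{lemm}\label{lemsep}
Let $u\in\cK_m$ solve $(S_\mu)$. Then
\begin{equation}\label{mean}
 |\mu_\Omega|\le c\big(1+\|\mu-\mu_\Omega\|_1\big).
\end{equation}
Moreover, if $p\ge2$ and $p>d/2$, then
\begin{equation}\label{sup}
 \|v\|_\infty\le c_p\big(1+\|\mu-\mu_\Omega\|_p^{1/2}\big).
\end{equation}
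\end{lemm}

\begin{proof}
As in \cite{SP}, we take $\phi=u-m$. Since $\nabla u=\frac12(1-u^2)\nabla v$, this gives
\[
 \frac12\io(1-mu)|\nabla v|^2+\io v(u-m)=(\mu-\mu_\Omega,u-m).
\]
Now $v(u-m)\ge\kappa|v|-c$, so $\|\nabla v\|^2+\|v\|_1\le c(1+\|\mu-\mu_\Omega\|_1)$. The choice $\phi=1$ then yields \eqref{mean}.

Let $k\ge k_0:=f(\frac{1+|m|}2)$ and $E_k:=\{v>k\}$. On $E_k$ we have $u\ge1/2$, and the constraint on the mean gives $|\Omega\setminus E_k|\ge\kappa$. Take $\phi=\min\{1,n(v-k)_+\}$, discard the nonnegative terms $\nabla v\cdot\nabla\phi$ and $v\phi$, and let $n\to\infty$. We obtain
\[
 \frac14\int_{E_k}|\nabla v|^2\le\int_{E_k}|\mu|\le\|\mu\|_p|E_k|^{1-1/p}.
\]
Put $y(k):=\io(v-k)_+$ and $\sigma:=\frac1d-\frac1{2p}>0$. By the Sobolev-Poincar\'e inequality in $W^{1,1}(\Omega)$,
\[
 y(k)\le c|E_k|^{1/d}\int_{E_k}|\nabla v|\le L|E_k|^{1+\sigma}=L(-y'(k))^{1+\sigma},
 \qquad L:=c\|\mu\|_p^{1/2}.
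\]
Thus $y(k_0)\le cL$, and $(y^{\sigma/(1+\sigma)})'\le-\frac\sigma{1+\sigma}L^{-1/(1+\sigma)}$ as long as $y>0$. Hence $v\le k_0+c_pL$. The same holds for $-v$, and \eqref{sup} follows from \eqref{mean}.
\end{proof}

\section{Weak solutions for constant mobility}\label{sec:P}

We prove Theorems~\ref{teoP} and~\ref{teoopt}. Let $\cH$ be the space of elements with zero mean in $V'$ (if $\eps=0$) or in $H$ (if $\eps>0$), with the Hilbert norm
\[
 \|\phi\|_\cH^2:=\|\nabla A^{-1}\phi\|^2+\eps\|\phi\|^2 .
\]
Note that $\|\phi\|^2\le\|\nabla\phi\|\,\|\phi\|_\cH$ for $\phi\in V\cap\cH$.

\smallskip\noindent{\bf Uniqueness.}~~Weak solutions conserve the mean. Let $u$ be the difference of two of them with the same mean. Adding the two inequalities \eqref{sub}, we get, for a.e.~$t$,
\begin{equation}\label{contr}
 \frac12\frac{d}{dt}\|u\|_\cH^2+\frac12\|\nabla u\|^2\le\lambda\|u\|^2\le\frac14\|\nabla u\|^2+c\|u\|_\cH^2 .
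\end{equation}
Uniqueness follows from Gronwall's lemma on $(\tau,T)$, letting $\tau\searrow0$.

\smallskip\noindent{\bf Existence.}~~Extend $\cE$ by $+\infty$ from $\cK_m$ to $m+\cH$. It is bounded below. It is lower semicontinuous, since $z$ is bounded in $V$ on its sublevels. The closure of its domain is $\cK_m$. Moreover, $\cE+c\|\cdot-m\|_\cH^2$ is convex for large $c$, because $\Phi-\frac14\|\nabla\cdot\|^2$ is convex.

For such a functional, the theory of gradient flows (\cite[Chapter~III]{Br}, \cite[Theorems~2.4.15 and~4.0.4]{AGS}) provides a curve $u\in C([0,\infty);m+\cH)$, locally Lipschitz for $t>0$, with $u(0)=u_0$. Its right derivative $u_t$ exists and satisfies $-u_t\in\partial\cE(u)$ at {\sl every} $t>0$. Furthermore, $e^{-ct}\|u_t\|_\cH$ is nonincreasing, and
\begin{equation}\label{energy}
 \cE(u(t))+\int_s^t\|u_t\|_\cH^2\le\cE(u(s)),\qquad 0\le s<t .
\end{equation}
Since $\Phi$ is convex, the inclusion says that $u(t)$ minimizes $\Phi-(\mu,\cdot)$ over $\cK_m$, with $\mu=-A^{-1}u_t+\lambda u-\eps u_t$. Lemma~\ref{lemsub} gives $w=-A^{-1}u_t+k(t)$ such that the equations of Definition~\ref{defP} hold at every $t>0$. By \eqref{mean},
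\begin{equation}\label{wV}
 \|w\|_V+\eps\|u_t\|\le c(1+\|u_t\|_\cH).
\end{equation}
Hence $(u,w)$ is a weak solution.

\smallskip\noindent{\bf Separation and regularity.}~~Inequality \eqref{sub} with $\tilde u=m$ gives $\frac12\frac d{dt}\|u-m\|_\cH^2+\cE(u)\le c$. As the energy decreases, $\cE(u(t))\le c/t$ for $t\le1$. Apply \eqref{energy} with $s=\max\{t/2,t-1/2\}$ and use the monotonicity of $e^{-ct}\|u_t\|_\cH$. We find
\begin{equation}\label{ut}
 \|u_t(t)\|_\cH^2\le c+c\min\big\{(1+\Phi(u_0))/t,\ t^{-2}\big\}.
\end{equation}
Now \eqref{rate} follows from \eqref{sup}, \eqref{wV} and \eqref{ut}. Here we take $p=2$ if $d\le3$, and $p=2d/(d-2)$ if $d=4,5$ and $\eps=0$.

Testing \eqref{S} by $\rho\phi$, we obtain
\begin{equation}\label{Az}
 2Az=\rho(\mu-v).
\end{equation}
If $\Omega$ is smooth and $d\le3$, it follows that $z$, and hence $u$, lies in $L^\infty(\tau,T;W)$. Applying \eqref{contr} to difference quotients in time gives $u_t\in L^2(\tau,T;V)$. The regularity of $w$ follows from $Aw=-u_t$. Theorem~\ref{teoP} is proved.

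\smallskip\noindent{\bf Optimality of the exponent.}~~By uniqueness, it suffices to consider radial solutions in $\Omega=D$. Let $r=|x|$. Take $u_0=-3/4$ for $r\le\ell$ and $u_0=-1$ for $2\ell\le r\le1/2$, with $\arcsin u_0$ affine in between. For $r\ge1/2$, choose $\arcsin u_0$ uniformly Lipschitz and such that $(u_0)_\Omega=0$. Then $\Phi(u_0)\le c$.

Let $t\le t_*:=\delta\ell^4$, with $\delta\in(0,1)$ to be fixed. By \eqref{energy}-\eqref{ut},
\begin{equation}\label{o1}
 \|\nabla u(t)\|\le c,\qquad\|u(t)-u_0\|_\cH\le c\sqrt\delta\,\ell^2,\qquad\|w(t)\|_V\le ct^{-1/2}.
\end{equation}
We shall use repeatedly that radial functions satisfy
\begin{equation}\label{rad}
 |\phi(r)-\phi(r')|^2\le\log(r'/r)\int_{r<|x|<r'}|\nabla\phi|^2 .
\end{equation}

Test $u-u_0$ by a nonnegative bump of unit mass supported in $r<|x|<(1+s)r$, where $s\le1$. This gives
\[
 |u(t,r)-u_0(r)|\le cs^{1/2}+cs^{-3/2}\sqrt\delta\,(\ell/r)^2 .
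\]
So we can fix $\delta$ such that $|u-u_0|\le1/8$ for $\ell/2\le r\le1/2$. In this annulus $u\le-1/2$, and $|v(t,\ell)|\le c$. For large $K$ and small $\ell$, the same test shows that $1+u\le cK^{-2}$ somewhere in $(K\ell,2K\ell)$. By \eqref{rad},
\begin{equation}\label{o2}
 \int_{\ell<|x|<2K\ell}|\nabla v(t)|^2\ge\log K .
\end{equation}
If $\phi$ is a cutoff supported in $\ell/2\le r\le1/2$, testing \eqref{S} by $\phi^2$ yields
\begin{equation}\label{o3}
 \io w\phi^2\le-\frac18\io|\nabla v|^2\phi^2+8\|\nabla\phi\|^2+\lambda\|\phi\|^2 .
\end{equation}

Put $U:=\int_0^{t_*}w\,dt$. Then $\Delta U=u(t_*)-u_0$, so $\|\nabla U\|\le c\ell^2$, and $U$ is a convex function of $\log r$ on $[2\ell,1/2]$. Take $\phi=1$ on $[\ell,2K\ell]$, supported in $[\ell/2,4K\ell]$, with $\|\nabla\phi\|\le c$. Let $r_1$ minimize $U$ on $[2\ell,4K\ell]$. By \eqref{rad}, $U\ge U(r_1)-c\ell^2$ on $[\ell/2,2\ell]$. Thus \eqref{o2} and \eqref{o3} give
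\[
 U(r_1)\|\phi\|^2-c\ell^4\le\io U\phi^2\le\delta\ell^4\big(c-\tfrac18\log K\big),
\]
with $c$ independent of $K$. Fixing $K$ large, we get $U(r_1)\le-\kappa\ell^2$. With a cutoff supported in $[3/8,1/2]$, \eqref{o3} gives a point $r_2$ in that interval where $U(r_2)\le c\ell^4$. By convexity, for small $\ell$,
\begin{equation}\label{o4}
 -U(1/4)\ge\kappa\ell^2/|\log\ell| .
\end{equation}

Suppose that $\|v(t)\|_\infty\le L(t):=L_0t^{-1/4}$ on $(0,t_*]$, and let $s\le1/8$. By its equation, $v(t,\cdot)$ is $C^2$ for $0<r<1$. The function $v-3L(r-\frac14)^2/s^2$ has an interior maximum in $|r-\frac14|\le s$. At that point $|v_r|\le6L/s$ and $v_{rr}\le6L/s^2$, so the equation gives $-w\le c(1+L^2)/s^2$. By \eqref{o1} and \eqref{rad},
\[
 -w(t,1/4)\le c(1+L_0^2t^{-1/2})s^{-2}+cs^{1/2}t^{-1/2}.
\]
Integrating in time and using \eqref{o4}, we find $\kappa/|\log\ell|\le c(\ell^2+L_0^2)s^{-2}+cs^{1/2}$. Taking for $s$ a small multiple of $|\log\ell|^{-2}$, we conclude that $L_0^2\ge\kappa|\log\ell|^{-5}$. Theorem~\ref{teoopt} is proved.

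\section{A priori estimates for degenerate mobility}\label{sec:apriori}

From now on, $\Omega$ is smooth and $d\le3$. If $d<3$, vectors and matrices are completed by zeros to size $3$. We write $M^\circ$ for the traceless part of a symmetric $3\times3$ matrix $M$. Its operator norm is at most $\sqrt{2/3}\,|M^\circ|$, where $|\cdot|$ is the Frobenius norm.

In this section, $u=\sin z$ is separated, $z,h\in W$, and nothing depends on time. At each point we choose orthonormal coordinates in which $\nabla z=(|\nabla z|,0,0)$, and we set
\begin{gather*}
 M:=D^2h,\qquad Z:=hD^2z,\qquad \xi:=|\nabla z|\nabla h,\qquad e:=h|\nabla z|^2,\\
 \alpha:=\tr M=\Delta h,\qquad\beta:=\xi_1=\nabla z\cdot\nabla h,\qquad\gamma:=\tr Z=h\Delta z .
\end{gather*}
Let $g,\omega,\theta,\nu$ be smooth functions of $z\in(-\pi/2,\pi/2)$. For smooth $z$ and $h$ we have
\begin{align}
 \dive\big(g'|\nabla h|^2\nabla z\big)&=g'\Delta z|\nabla h|^2+2g'(M\xi)_1+g''|\xi|^2,\label{n1}\\
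 \dive\big(\omega(D^2h\nabla h-\Delta h\nabla h)\big)&=\omega(|M|^2-\alpha^2)+\omega'\big((M\xi)_1-\alpha\beta\big),\label{n2}\\
 \dive\big(\theta h^2(D^2z\nabla z-\Delta z\nabla z)\big)&=\theta\big(|Z|^2-\gamma^2+2(Z\xi)_1-2\beta\gamma\big)+\theta'(Z_{11}-\gamma)e,\label{n3}\\
 \dive\big(\theta h|\nabla z|^2\nabla h\big)&=\theta\big(|\xi|^2+\alpha e+2(Z\xi)_1\big)+\theta'\beta e,\label{n4}\\
 \dive\big(\nu h^2|\nabla z|^2\nabla z\big)&=\nu(\gamma+2Z_{11}+2\beta)e+\nu'e^2 .\label{n5}
\end{align}
The fields in \eqref{n1}, \eqref{n4} and \eqref{n5} are tangent to $\Gamma$. Differentiating the Neumann conditions along $\Gamma$, we see that the normal components of the fields in \eqref{n2} and \eqref{n3} are bounded by $c|\omega||\nabla h|^2$ and $c|\theta|h^2|\nabla z|^2$, respectively. The integrated relations extend to $z,h\in W$ by density. Boundary terms will be handled by the trace inequality
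\begin{equation}\label{trace}
 \int_\Gamma|\phi|\le c\io(|\phi|+|\nabla\phi|).
\end{equation}

\smallskip\noindent{\bf Entropy estimate.}~~For $\delta\in[0,1]$, define $G_\delta$ by
\[
 G_\delta''(u)=\frac1{\rho^2(\rho+\delta)},\qquad G_\delta(0)=G_\delta'(0)=0 .
\]
Then $0\le G_\delta\le G_0=1-\rho$. Bounds on $(\Delta z)^2/\rho$, which correspond to $\delta=0$, appear in \cite{CGR} for approximate solutions; see also \cite{MSS}. The parameter $\delta$ will allow us to reach all weak solutions.

\begin{lemm}\label{lement}
For every separated $u\in W$ and every $\delta\in[0,1]$,
\[
 \cA(u,G_\delta'(u))\ge\kappa\io\frac{|D^2z|^2+\rho^{-2}|\nabla z|^4}{\rho+\delta}-c .
\]
\end{lemm}

\begin{proof}
Take $h=1$ and $\theta=1/(\rho+\delta)$. Then $\theta'=k\theta\tan z$, with $k=\rho/(\rho+\delta)\in[0,1]$. The first integrand in \eqref{defA} equals $\theta\gamma^2+(\theta'-\theta\tan z)\gamma e$. Adding \eqref{n3}, and \eqref{n5} with $\nu=\frac23\theta\tan z$, we turn it into
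\[
 \theta\Big[|Z|^2+\Big((1+k)Z_{11}-\tfrac13Z_{22}-\tfrac13Z_{33}\Big)e\tan z
 +\tfrac23\big(1+(1+k)\tan^2z\big)e^2\Big].
\]
Since $(1+k)^2+\frac29<\frac83(1+k)$ on $[0,1]$, this is at least $\kappa\theta(|Z|^2+e^2/\rho^2)$. By \eqref{trace}, the boundary term and the second integral in \eqref{defA} are bounded by
\[
 c\io\theta\big(e+e^{1/2}(|Z|+e/\rho)\big).
\]
As $\theta\rho^2\le1$, Young's inequality concludes the proof.
\end{proof}

\smallskip\noindent{\bf Monotonicity estimate.}~~The next result is the core of the paper.

\begin{prop}\label{propmon}
There are numerical constants $\sigma,\eta\in(0,1)$ with the following property. Let
\[
 g:=3+10\rho-\rho^2+\eta\rho^\sigma,\qquad\Lambda(r):=\int_0^{\arcsin r}\sqrt{g(z)}\,dz .
\]
Then, for all separated $u_1,u_2\in W$, and with $\zeta:=\Lambda(u_1)-\Lambda(u_2)$,
\begin{equation}\label{mon}
 \cA(u_1,\Lambda'(u_1)\zeta)-\cA(u_2,\Lambda'(u_2)\zeta)\ge-c\|\zeta\|^2 .
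\end{equation}
\end{prop}

\begin{proof}
{\sl Step 1: reduction to a quadratic form.} With $\phi=\rho\psi$, formula \eqref{defA} becomes
\[
 \cA(u,\psi)=2\io\Delta z\big[\Delta\phi+(\tan z\,\Delta z+|\nabla z|^2)\phi\big]
 -\io\big(k_1\Delta z+k_2|\nabla z|^2\big)\phi,
\]
where $k_1=2-\lambda\rho^2$ and $k_2=-2\tan z+3\lambda\rho u$.

For $s\in[0,1]$, define $u=\sin z$ by $\Lambda(u)=\Lambda(u_2)+s\zeta$. This is a $C^1$ curve of separated functions in $W$. Put $h:=\partial_sz=\zeta/\sqrt g$. For $\psi=\Lambda'(u)\zeta$ we have $\phi=gh$ and $\partial_s\phi=\frac12g'h^2$. Hence
\[
 \frac d{ds}\cA(u,\Lambda'(u)\zeta)=2I+J,
\]
where, with $p:=g+g''$ and $g_*:=g\rho^{-2}+\frac12g''+\frac12g'\tan z$,
\begin{align*}
 I&=\io\Big[g\alpha^2+2g'\alpha\beta+g'\Delta z|\nabla h|^2+2(g'+g\tan z)\alpha\gamma+g_*\gamma^2
 +p(\alpha e+2\beta\gamma)+\tfrac12p'\gamma e\Big],\\
 J&=-\io h\Big[g(k_1\alpha+k_1'\gamma+2k_2\beta+k_2'e)+\tfrac12g'(k_1\gamma+k_2e)\Big].
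\end{align*}
It suffices to prove that $2I+J\ge-c\|h\|^2$.

To the integrand of $I$ we add \eqref{n2}, \eqref{n3}, \eqref{n5}, and we subtract \eqref{n1}, \eqref{n4}. The result is
\begin{align}
 q={}&\omega|M|^2+(g-\omega)\alpha^2+(\omega'-2g')\big((M\xi)_1-\alpha\beta\big)+2(g'+g\tan z)\alpha\gamma\notag\\
 &+(g_*-\theta)\gamma^2+\theta|Z|^2-(g''+\theta)|\xi|^2+(p-\theta)(\alpha e+2\beta\gamma)\label{q}\\
 &+\big(\tfrac12p'-\theta'+\nu\big)\gamma e+(2\nu+\theta')Z_{11}e+(2\nu-\theta')\beta e+\nu'e^2,\notag
\end{align}
and therefore
\begin{equation}\label{Iq}
 I\ge\io q-c\int_\Gamma\big(|\omega||\nabla h|^2+|\theta|h^2|\nabla z|^2\big).
\end{equation}
Note that $q$ is linear in $(g,\omega,\theta,\nu)$. We regard it as a quadratic form in
\[
 X=(M,\hat Z,\hat\xi,\hat e):=(M,\ Z/\rho,\ \xi/\rho,\ e/\rho^2),
\]
and we write $\hat\gamma:=\gamma/\rho$.

To motivate the choices below, observe that $(g,\omega,\theta,\nu)=(\rho,2\rho,0,0)$ gives
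\[
 q=\rho(2|M|^2-\alpha^2)+\rho|\xi|^2+\frac{\gamma^2}{2\rho},
\]
which is nonnegative if $d\le2$. Step~2 adapts this weight to $d=3$. Step~3 provides the extra coercivity near $u=\pm1$ which is needed to absorb the boundary term.

\smallskip
{\sl Step 2: the main weight.} Let $q_0$ be the form \eqref{q} associated with
\[
 g_0=3+10\rho-\rho^2,\quad\omega_0=20\rho-\tfrac92\rho^2,\quad\theta_0=1+3\rho^2,\quad\nu_0=\frac u{4\rho}+\frac54u^3 .
\]
We claim that
\begin{equation}\label{q0}
 q_0\ge\kappa\big((\alpha+u\hat\gamma)^2+\rho^2|X|^2\big).
\end{equation}
Using $\rho'=-u$ and $u'=\rho$, we compute
\begin{gather*}
 p=\theta_0,\qquad\omega_0'-2g_0'=5\rho u,\qquad g_0'+g_0\tan z=u(3+\rho^2)/\rho,\\
 g_*-\theta_0=3\rho^{-2}+5\rho^{-1}-2-2\rho^2,\qquad-(g_0''+\theta_0)=1+10\rho-7\rho^2 .
\end{gather*}
Introduce the polynomials
\begin{gather*}
 P=3-\tfrac{10}3\rho+2\rho^2,\qquad S=1+8\rho-6\rho^2,\qquad B=\tfrac13\rho(5-3\rho+\rho^2),\\
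 C=3+5\rho-\tfrac94\rho^2-2\rho^3-\tfrac12\rho^4,\qquad Y_\pm=1+5\rho\pm12\rho^2-5\rho^3 .
\end{gather*}
On $[0,1]$ we have $S\ge1$ and $B\ge0$. Moreover, $1+10\rho-7\rho^2=\frac13\rho u^2+S+B$. With $\bar\beta:=\beta+\gamma/2$, we obtain the identity
\[
 q_0=q^{(1)}+q^{(2)}+q^{(3)}+(S+B)(|\xi|^2-\beta^2),
\]
where
\begin{align*}
 q^{(1)}&=\omega_0|M^\circ|^2+5\rho u(M^\circ\xi)_1+\tfrac13\rho u^2|\xi|^2,\\
 q^{(2)}&=P\alpha^2+\frac{2u(3+\rho^2)}\rho\alpha\gamma+\frac C{\rho^2}\gamma^2-\frac{10}3\rho u\alpha\beta-S\beta\gamma+B\beta^2,\\
 q^{(3)}&=S\bar\beta^2+\theta_0|Z|^2+\frac u2\big(Y_+\bar\beta+Y_-Z_{11}\big)\frac e\rho+\frac{1+15\rho^3u^2}4\Big(\frac e\rho\Big)^2 .
\end{align*}

By Young's inequality, $q^{(1)}\ge(\omega_0-\frac{25}2\rho)|M^\circ|^2\ge3\rho|M^\circ|^2$.

In the variables $(\alpha+u\hat\gamma,\ \gamma/\sqrt\rho,\ \sqrt\rho\,\beta)$, the matrix of $q^{(2)}$ extends continuously to $\rho=0$. Its leading principal minors are $P$, $D_2/12$ and $D_3/12$, where
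\begin{align*}
 D_2&=\frac{12}\rho\big(PC-u^2(3+\rho^2)^2\big)=60-173\rho+138\rho^2+68\rho^3-28\rho^4,\\
 D_3&=\frac B\rho D_2-\frac{100}3u^2C-3PS^2+20u^2(3+\rho^2)S\\
 &=51-169\rho-116\rho^2+1119\rho^3-1503\rho^4+760\rho^5-122\rho^6 .
\end{align*}
The form $q^{(3)}$ is positive definite in $(\bar\beta,Z,e/\rho)$ exactly when the following quantity is positive:
\begin{align*}
 \Pi:={}&4(1+15\rho^3u^2)S\theta_0-u^2(\theta_0Y_+^2+SY_-^2)\\
 ={}&2+4\rho-137\rho^2+226\rho^3+1246\rho^4-2144\rho^5\\
 &-479\rho^6+1842\rho^7-637\rho^8+200\rho^9-75\rho^{10}.
\end{align*}

We check that $P,D_2,D_3,\Pi$ are positive on the closed interval $[0,1]$. The quadratics $P$ and $60-173\rho+138\rho^2$ have negative discriminant, which settles $P$ and $D_2$. Next, $D_3(1)=20$ and $\Pi(1)=48$. For $\rho=x/(1+x)$ with $x\ge0$,
\begin{align*}
 (1+x)^6D_3={}&51+137x-196x^2-15x^3+233x^4+108x^5+20x^6,\\
 (1+x)^{10}\Pi={}&2+24x-11x^2-486x^3-252x^4+3414x^5\\
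 &+6735x^6+4220x^7+409x^8-166x^9+48x^{10}.
\end{align*}
The negative terms are controlled by the arithmetic-geometric mean inequality. For the first polynomial we use
\[
 196x^2\le50+233x^4,\qquad15x^3\le137x+108x^5,
\]
and for the second one
\begin{gather*}
 11x^2\le1+6735x^6,\qquad486x^3\le18x+3414x^5,\\
 252x^4\le4x+4220x^7,\qquad166x^9\le409x^8+48x^{10}.
\end{gather*}
By compactness, $q^{(2)}$ and $q^{(3)}$ are uniformly positive definite in the stated variables. Since $\beta^2\le2\bar\beta^2+\gamma^2/2$, we conclude that
\[
 q_0\ge\kappa\big((\alpha+u\hat\gamma)^2+\rho\hat\gamma^2+\rho|M^\circ|^2+|\xi|^2+|Z|^2+e^2/\rho^2\big).
\]
This implies \eqref{q0}.

\smallskip
{\sl Step 3: a correction near the pure phases.} Let $\sigma=1-\delta$, with $\delta>0$ small. Let $q_1$ be the form \eqref{q} associated with
\[
 g_1=\rho^\sigma,\qquad\omega_1=2\rho^\sigma,\qquad\theta_1=\frac\delta2\rho^{\sigma-2},\qquad\nu_1=\frac\delta4u\rho^{\sigma-3}.
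\]
Here $p=\delta\rho^{\sigma-2}(\rho^2-\sigma u^2)$. As a form in $X$, $\rho^{-\sigma}q_1$ has coefficients which are polynomials in $u,\rho,\delta$. At $\rho=0$, $u=\pm1$, and on the subspace $\alpha+u\hat\gamma=0$, it equals
\[
 2|M^\circ|^2+\frac16\hat\gamma^2+\frac\delta2\Big(|\hat\xi|^2+|\hat Z|^2+\hat e^2+2u\hat Z^\circ_{11}\hat e\Big)
 +O\big(\delta|\hat\gamma||X|+\delta^2|X|^2\big).
\]
Since $|\hat Z^\circ_{11}|\le\sqrt{2/3}\,|\hat Z|$, we can fix $\delta$ so that this is positive definite on the subspace. Then, for large $K$, the form $\rho^{-\sigma}q_1+K(\alpha+u\hat\gamma)^2$ is positive definite on the whole space at $\rho=0$. By continuity, it is uniformly so for $\rho\le\rho_0$, for some $\rho_0>0$.

For $\rho\le\rho_0$, the added square is controlled by $q_0$, thanks to \eqref{q0}. For $\rho\ge\rho_0$, \eqref{q0} gives $|q_1|\le cq_0$. Hence we can fix $\eta>0$ so small that
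\begin{equation}\label{coerc}
 q:=q_0+\eta q_1\ge\kappa\rho^\sigma|X|^2\qquad\text{for all }|z|<\pi/2 .
\end{equation}
This form corresponds to the weight $g$ of the statement, with $|\omega|\le c\rho^\sigma$ and $|\theta|\le c\rho^{\sigma-2}$.

\smallskip
{\sl Step 4: boundary and lower order terms.} Put $y:=(|\nabla h|^2+h^2|\nabla z|^2/\rho^2)^{1/2}$. Then $|\nabla(\rho^\sigma y^2)|\le c\rho^\sigma y|X|$. Moreover, integrating by parts,
\[
 \io\rho^\sigma y^2=\io\rho^\sigma h\big(-\alpha+\sigma u\hat\xi_1+\hat e\big)\le c\io\rho^\sigma|h||X| .
\]
By \eqref{trace}, the boundary term in \eqref{Iq} is at most $c\io\rho^\sigma(y^2+y|X|)$. Thus \eqref{coerc} and Young's inequality give
\begin{equation}\label{Ifin}
 I\ge\kappa\io\rho^\sigma|X|^2-c\|h\|^2 .
\end{equation}

In $J$, write $g=3+\tilde g$, where $|\tilde g|+\rho|\tilde g'|\le c\rho^\sigma$. The part which contains neither $\tilde g$ nor $\lambda$ equals
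\[
 6\io\big(|\nabla h+h\tan z\,\nabla z|^2+h^2|\nabla z|^2\big)\ge0 .
\]
The remaining terms are bounded by $c\io\rho^\sigma|h||X|$. For those containing $\tilde g$, this follows from $|k_1|+|k_1'|+\rho|k_2|+\rho^2|k_2'|\le c$. The others have an integrand bounded by $c\rho^2|h||X|$. Together with \eqref{Ifin}, this gives $2I+J\ge-c\|h\|^2$.
\end{proof}

\section{Existence and uniqueness for degenerate mobility}\label{sec:D}

We prove Theorem~\ref{teoD}. A weak solution $u$ may touch $\pm1$. We therefore apply the estimates of Section~\ref{sec:apriori} to the separated functions $su$, with $s<1$, and let $s\nearrow1$.

\smallskip\noindent{\bf Chain rule.}~~Let $\mathcal X:=L^2(0,T;W)\cap L^4(0,T;W^{1,4}(\Omega))$. By the Gagliardo-Nirenberg inequality $\|\nabla\phi\|_4^2\le c\|\phi\|_\infty\|\phi\|_W$, a weak solution has $z,u\in\mathcal X$. By \eqref{defA}, $u_t\in\mathcal X'$.

Reflect $u$ at $t=0,T$ and mollify it in time. The mollifications take values in $[-1,1]$ and converge in $\mathcal X$, while their time derivatives converge in $\mathcal X'$. Hence they also converge in $C([0,T];H)$. Their compositions with $C^2$ functions converge in $\mathcal X$ as well. Consequently $u\in C([0,T];H)$ and, for two weak solutions and $\Theta\in C^3([-1,1]^2)$,
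\begin{equation}\label{chain}
 \io\Theta(u_1,u_2)\Big|_0^t=-\sum_{i=1}^2\int_0^t\cA\big(u_i,\partial_i\Theta(u_1,u_2)\big).
\end{equation}

\smallskip\noindent{\bf Estimate of the scaling error.}~~The first and second space derivatives of $z$ and $u$ vanish a.e.~on $\{\rho=0\}$. Set $N:=|\Delta z|+|\nabla z|^2/\rho$ where $\rho>0$, and $N:=0$ elsewhere. Then
\begin{equation}\label{N}
 |\Delta u|\le\rho N,\qquad|\nabla u|^2\le\rho^3N .
\end{equation}
Moreover, $N\in L^2(Q)$; this is a variant of an inequality of Lions and Villani \cite{LV}. Indeed, integrate \eqref{n5} with $h=1$ and $\nu=\tan(sz)$, which is smooth on $[-\pi/2,\pi/2]$. For $1/2<s<1$, this gives $\io|\nabla z|^4/\cos^2(sz)\le c\|D^2z\|^2$, and we let $s\nearrow1$.

With $K:=u/(1-u^2)$, we can write
\[
 \cA(u,\psi)=\int_{\{\rho>0\}}\Big[2(\Delta u+K|\nabla u|^2)(\Delta\psi-2K\nabla u\cdot\nabla\psi)
 +(2-\lambda+\lambda u^2)\nabla u\cdot\nabla\psi\Big].
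\]
The expression of $s^{-1}\cA(su,\psi)$ is the same, with $\lambda u^2$ replaced by $\lambda s^2u^2$ and $K$ replaced by $(1-\chi_s)K$, where
\[
 \chi_s:=\frac{1-s^2}{1-s^2u^2}\in[1-s^2,1].
\]
Note that $\chi_s\to0$ on $\{\rho>0\}$ as $s\nearrow1$. By \eqref{N},
\begin{equation}\label{err}
 |\cA(su,\psi)-s\cA(u,\psi)|\le c\int_{\{\rho>0\}}\chi_s\Big(\rho N|\Delta\psi|+(\rho N)^{1/2}(N+\rho)|\nabla\psi|\Big).
\end{equation}

\smallskip\noindent{\bf Every weak solution satisfies \eqref{ent}.}~~Fix $\delta\in(0,1]$ and take $\psi=G_\delta'(su)$. We have $|G_\delta''(su)|\le c_\delta\rho^{-2}$ and $|G_\delta'''(su)|\le c_\delta\rho^{-4}$. By \eqref{N},
\[
 |\nabla\psi|^2+|\Delta\psi|\le c_\delta N/\rho .
\]
The integrand in \eqref{err} is thus at most $c_\delta\chi_s(N^2+N)$, which tends to zero in $L^1(Q)$. Apply \eqref{chain} to $G_\delta(su)$ and recall that $0\le G_\delta\le1$. We get
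\[
 \limsup_{s\nearrow1}\int_0^T\cA\big(su,G_\delta'(su)\big)\le|\Omega| .
\]
Now use Lemma~\ref{lement} for $su$. Fatou's lemma on $\{\rho>0\}$, first as $s\nearrow1$ and then as $\delta\searrow0$, yields \eqref{ent}. In particular,
\begin{equation}\label{N2}
 N^2/\rho\in L^1(\{\rho>0\}).
\end{equation}

\smallskip\noindent{\bf Uniqueness and continuous dependence.}~~Let $u_1,u_2$ be weak solutions. Put
\[
 \zeta_s:=\Lambda(su_1)-\Lambda(su_2),\qquad\psi_i:=\Lambda'(su_i)\zeta_s .
\]
By \eqref{chain} and Proposition~\ref{propmon},
\begin{equation}\label{gr}
 \frac12\|\zeta_s(t)\|^2\le\frac12\|\zeta_s(0)\|^2+c\int_0^t\|\zeta_s\|^2
 +\sum_{i=1}^2\int_0^T|\cA(su_i,\psi_i)-s\cA(u_i,\psi_i)| .
\end{equation}
The function $\Lambda$ is bounded, and $|\Lambda^{(k)}(su_i)|\le c\rho_i^{1-2k}$ for $k=1,2,3$. So \eqref{N} gives, uniformly in $s$,
\[
 |\nabla\zeta_s|^2+|\Delta\zeta_s|\le c(N_1+N_2),\qquad
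 \rho_1^3|\nabla\Lambda'(su_1)|^2+\rho_1^2|\Delta\Lambda'(su_1)|\le cN_1 .
\]
With $R:=N_1/\rho_1+N_2$, it follows that, on $\{\rho_1>0\}$,
\[
 |\nabla\psi_1|\le cR^{1/2}/\rho_1,\qquad|\Delta\psi_1|\le cR/\rho_1 .
\]
Hence, for $(u_1,\psi_1)$, the integrand in \eqref{err} is at most $c\chi_s(N_1+\rho_1)R$. By \eqref{N2}, the function $(N_1+\rho_1)R$ is integrable. The same argument applies to $(u_2,\psi_2)$. By dominated convergence, the last term in \eqref{gr} vanishes as $s\nearrow1$. Gronwall's lemma then gives
\[
 \|\Lambda(u_1(t))-\Lambda(u_2(t))\|\le e^{ct}\|\Lambda(u_1(0))-\Lambda(u_2(0))\| .
\]
Since $3\le g\le13$, this proves \eqref{stab}, and hence uniqueness.

\smallskip\noindent{\bf Existence.}~~If $m:=(u_0)_\Omega=\pm1$, the constant $m$ is a solution. Otherwise, let $\tau$ be a small time step dividing $T$. Choose $u^0\in\cK_m$, depending on $\tau$, such that $\Phi(u^0)\le1/\tau$ and $u^0\to u_0$ in $H$ as $\tau\to0$. For $\bar u\in\cK_m$, let $A_{\bar u}$ be the Neumann operator $-\dive((1-\bar u^2+\tau^2)\nabla\,\cdot\,)$.

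Given $u^{n-1}$, associate to $\bar u$ the unique minimizer over $\cK_m$ of the strictly convex functional
\[
 u\mapsto\Phi(u)-\lambda(\bar u,u)+\frac1{2\tau}\big(u-u^{n-1},A_{\bar u}^{-1}(u-u^{n-1})\big).
\]
The range of this map is bounded in $V$. The map is continuous in $H$, because $\bar u_k\to\bar u$ implies $A_{\bar u_k}^{-1}\to A_{\bar u}^{-1}$ strongly. By Schauder's theorem, it has a fixed point $u^n$. By Lemma~\ref{lemsub}, there is $w^n\in V$ such that $u^n$ solves $(S_{w^n+\lambda u^n})$ and
\begin{equation}\label{disc0}
 u^n-u^{n-1}+\tau A_{u^n}w^n=0 .
\end{equation}
By Lemma~\ref{lemsep} and \eqref{Az}, $u^n$ is separated and $z^n\in W$. Therefore
\begin{equation}\label{disc}
 \tau^{-1}(u^n-u^{n-1},\psi)+\cA(u^n,\psi)=-(\tau^2\nabla w^n,\nabla\psi)\qquad\forall\,\psi\in W .
\end{equation}

Test \eqref{disc0} by $w^n$ and use \eqref{sub}. This gives $\tau^3\|\nabla w^n\|^2\le\Phi(u^{n-1})-\Phi(u^n)+c$, whence
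\begin{equation}\label{van}
 \sum_n\tau\|\tau^2\nabla w^n\|^2\le c(1+T)\tau .
\end{equation}
Next, test \eqref{disc0} by $G'(u^n)$, where $G''=\rho^{-1}(\rho^2+\tau^2)^{-1}$ and $G(0)=G'(0)=0$. The function $G$ is convex, $0\le G\le1$, and $(\rho^2+\tau^2)G''=\rho^2G_0''$. Thus
\[
 \sum_n\tau\,\cA(u^n,G_0'(u^n))\le|\Omega| .
\]
By Lemma~\ref{lement}, the piecewise constant interpolants $z_\tau$ and $u_\tau$ are bounded in $L^2(0,T;W)$.

We have $|\cA(u,\psi)|\le c(1+\|z\|_W^{3/2})\|\psi\|_W$. By \eqref{disc} and \eqref{van}, the piecewise affine interpolants of $(u^n)$ are then bounded in $W^{1,4/3}(0,T;W')$, as well as in $L^\infty(Q)$. Along a subsequence, they converge in $C([0,T];W')$ to some $u$ with $u(0)=u_0$, and $u_\tau\to u$ in $L^\infty(0,T;W')$. By interpolation, $u_\tau\to u$ in $L^2(Q)$. Hence $z_\tau\to\arcsin u$ weakly in $L^2(0,T;W)$ and strongly in $L^2(0,T;V)$. This allows us to pass to the limit in \eqref{defA}, while the right hand side of \eqref{disc} vanishes by \eqref{van}. So $u$ is a weak solution, and Theorem~\ref{teoD} is proved.

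\begin{osse}
We do not know whether the solutions of Problem~(D) with $|m|<1$ are separated for $t>0$. For Problem~(P), we have not proved separation outside the dimensions stated in Theorem~\ref{teoP}, and we do not claim that the power $t^{-1/2}$ in \eqref{rate} is optimal for data of infinite energy.
\end{osse}

\end{document}
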